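# The supersingular locus of quaternionic Siegel space in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bültel proved that the supersingular components of the quaternionic Siegel space of split type $D_4$ are Fermat surfaces. We treat type $D_n$ for every $n$, every odd $p$, and both unramified forms of the group. The components are smooth if and only if $n\le 4$. The non-split form in rank 4 gives a new smooth surface, whose equation we determine. In every rank we describe smooth dense open subsets of the components that together cover the whole locus. We also prove the analogue of Oort's conjecture on generic automorphisms.

## 1. Results

Let $p$ be odd and $k=\overline{\mathbb F}_p$. Let $B/\mathbb Q$ be a definite quaternion algebra split at $p$. Take a skew-hermitian $B$-module of rank $n$ with a self-dual lattice at $p$, and a neat level $K^p$. Let $\mathscr S/k$ be the special fibre of the associated moduli space of abelian $2n$-folds [Ko], and $\mathscr S^{ss}$ its reduced supersingular locus. The group is a form of $GO_{2n}$. Over $\mathbb Q_p$ it is unramified, and either *split* or *non-split*.

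The locus $\mathscr S^{ss}$ is uniformized by a reduced Rapoport–Zink scheme $X$, on which a $p$-adic group $J$ acts (see §2).

**Theorem A.** *An irreducible component $Z$ of $X$ is smooth if and only if $n\le4$. For $n\le 4$ it is isomorphic to the following variety.*

| case | $Z$ |
|---|---|
| $n\le2$, or $n=3$ split | a point |
| $n=3$ non-split | the Fermat curve of degree $p+1$ |
| $n=4$ split | the Fermat surface of degree $p+1$ |
| $n=4$ non-split | the surface $\Sigma$ |

*Here $\Sigma$ is the surface*
$$a_1b_2^p-a_2b_1^p+w^{p-1}\big(a_1^{p^3}b_2-a_2^{p^3}b_1\big)=0$$
*in the $\mathbb P^2$-bundle over $\mathbb P^1$ given by $a\neq0$, $(b,w)\ne0$, modulo $(a,b,w)\sim(\lambda a,\mu b,\mu\lambda^{-(p^2+p+1)}w)$.*

For the general description, put $h=n-3$ in the split case and $h=n-2$ in the non-split case. Put
$$m=\lceil h/2\rceil,\qquad d=m(n-m-1).$$
Let $r=n$ if $h$ is odd and $r=h+2$ if $h$ is even. For $j\ge0$ with $j\equiv h \pmod 2$, set
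$$q_j(x)=\sum_{i=1}^rc_ix_i^{1+p^j}.$$
All $c_i$ equal $1$, except that $c_r$ is a non-square of $\mathbb F_{p^2}$ when $h$ is even. Define
$$\overline D=\{q_j=0\text{ for all }j\le h\}\subset\mathbb P^{r-1},\qquad D=\overline D\cap\{q_{h+2}\ne0\}.$$

In §2 we define certain lattices $\Lambda$, the *special vertices*. To each we attach, by explicit rank conditions, one locally closed subscheme of $X$ if $h$ is odd and two if $h$ is even. We call these subschemes *sheets*.

**Theorem B.**

1. *Every sheet is smooth and irreducible of dimension $d$. Every point of $X$ lies on a sheet.*
2. *Taking closures is a bijection from the sheets to the irreducible components of $X$. A component determines its special vertex, and $J$ permutes the components transitively.*
3. *Let $h\geq1$. After perfection, a dense open subset of each sheet is a Zariski locally trivial fibration in affine spaces over a connected component of $D$.*

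**Theorem C.** *Suppose $n\ge5$, or $n=4$ and the group is non-split. An element of finite order in $J$ that fixes a component of $X$ pointwise is $\pm1$.*

**Corollary D.** *For $n\ge5$, every irreducible component of $\mathscr S^{ss}$ is singular. For any $n$ and sufficiently small $K^p$, the components of $\mathscr S^{ss}$ are isomorphic to those of $X$. In the range of Theorem C, the polarized abelian variety at a general point of any component has $B$-linear automorphism group $\{\pm1\}$.*

### Previous work and what is new

The split case $n=4$ of Theorem A is Bültel's theorem [Bü]. By triality it belongs to the orthogonal family of Coxeter type [GH, HP]. The cases $n\le3$ correspond to familiar groups of type A; for the Fermat curve see [VW].

For arbitrary $n$, the best previous results come from affine Deligne–Lusztig varieties.

- The dimension, equidimensionality and the $J$-orbits of components are known [Ha, Zh, HV, Ni, ZZ].
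- For split groups, a dense open subset of a component is universally homeomorphic to the product of a Deligne–Lusztig variety and an affine space ([SSY], [ST, §2]). In the split case, Theorem B(3) is an explicit version of this known structure.
- Schremmer–Viehmann [SV] and Shimada [Sh] study stratifications beyond Coxeter type.
- Oort's conjecture is known for Siegel varieties [Vi, KY], and its split unitary analogue is treated in [PSV]. Shimada and Takamatsu [ST], who work with $p\ge5$, prove an analogue for split $GSO_{2n}$ with $n$ even.

The geometric results in this list describe $X$ only up to universal homeomorphism. They do not determine isomorphism types of components or decide their smoothness.

The new results here are:

- the smoothness criterion in all ranks, and the surface $\Sigma$;
- the covering of the scheme $X$ itself by explicit smooth sheets;
- the fibration in the non-split case;
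- Theorem C for odd $n$, for non-split groups, and for $p=3$.

We do not list the boundary points of a sheet when $n\ge5$.

Reduction along an isotropic sub-isocrystal and the use of cyclic generators go back to Li and Oort [LO]; see also [Bü, Vi]. Section 5 uses Kneser's neighbouring lattices.

## 2. Lattices

### 2.1. The scheme $X$

Let $W=W(k)$, with Frobenius $\sigma$ and fraction field $K$. By Morita equivalence [Bü, §3.2], a supersingular point gives a $p$-divisible group $\mathbb X$ of height $2n$ with a symmetric isomorphism $\mathbb X\cong\mathbb X^\vee$. Its covariant isocrystal $N$ has a symmetric form satisfying $(Fx,y)=(x,Vy)^\sigma$. Let $J$ be the group of isometries of $N$ commuting with $F$.

Let $\mathcal N$ be the formal scheme over $k$ that classifies quasi-isogenies $\mathbb X\to G$ for which the induced map $G\to G^\vee$ is an isomorphism [RZ]. Put $X=X(N)=\mathcal N_{\rm red}$. Its irreducible components are projective. Its $k$-points are the self-dual lattices $M\subset N$ stable under $F$ and $V$.

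We use four standard tools.

**(T1) Grothendieck–Messing theory [Me].** Lifts along a square-zero thickening correspond to Lagrangian lifts of the Hodge filtration. A homomorphism lifts if and only if it respects the lifted filtrations. In particular $T_M\mathcal N=\bigwedge^2(M/VM)$, the space of alternating forms on $VM/pM$.

**(T2) Constancy up to isogeny [OZ, Cor. 3.4].** Over a reduced henselian local $\mathbb F_p$-algebra, any homomorphism between the special fibres of two isoclinic $p$-divisible groups lifts after multiplication by a power of $p$. Hence $\operatorname{Spec}\widehat{\mathcal O}_{X,M}$ is the reduced supersingular locus of $\operatorname{Spec}\widehat{\mathcal O}_{\mathcal N,M}$.

**(T3) Perfect bases ([La], [Zh, §3]).** The lattice description of points holds over every perfect $k$-algebra. A sum of two families of lattices is again a family if its volume is constant, because generators that form a basis at one point then form a basis nearby. By duality the same holds for intersections.

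**(T4) Windows [Zi].** Let $\mathcal O$ be a $p$-adically complete, $p$-torsion-free ring with a Frobenius lift, such that $\mathcal O/p$ is of finite type over $k$. Formal $p$-divisible groups over $\mathcal O/p$ are equivalent, compatibly with base change, to nilpotent windows $(\mathcal P,\mathcal L,\Phi)$. Here $\mathcal P$ is finite projective, $p\mathcal P\subset\mathcal L\subset\mathcal P$, the quotient $\mathcal P/\mathcal L$ is projective over $\mathcal O/p$, and $\Phi$ is semilinear with $\Phi\mathcal L$ generating $p\mathcal P$. Nilpotence can be checked on fibres. Over $W$, the window of $M$ is $(M,VM,F)$.

### 2.2. Special vertices

Put $\tau=V^{-1}F$. A vector is *rational* if $\tau$ fixes it. A lattice or subspace is *rational* if $\tau$ preserves it.

Consider the following isocrystals with basis $\varepsilon,F\varepsilon$, where $\varepsilon$ is rational and $c\in\mathbb Z_{p^2}^\times$:
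$$E:\ (\varepsilon,\varepsilon)=0,\ (\varepsilon,F\varepsilon)=1;\qquad R_c:\ (\varepsilon,\varepsilon)=c/p,\ (\varepsilon,F\varepsilon)=0.$$
Fix a non-square unit $\delta$ and put $T=R_1\perp R_\delta$.

By [Bü, Thm. 2.1, Rem. 2.2], $N$ is an orthogonal sum of copies of $E,R_1,R_\delta$, and $E^2\cong R_c^2$ is hyperbolic. As $N$ has a self-dual lattice, the number of summands $R_c$ is even. So $N$ is $E^n$ or $E^{n-2}\perp T$.

Call $N$ *split* if it is $E^n$ with $n$ even, or $E^{n-2}\perp T$ with $n$ odd. We check in §8 that this agrees with §1. Thus
$$N=E^n\quad(h\text{ odd}),\qquad N=R_1^{h+1}\perp R_\delta\perp E^{n-h-2}\quad(h\text{ even}).$$
Let $\varepsilon_1,\dots,\varepsilon_n$ be the generators of these summands. A *special vertex* is a $J$-translate of
$$\Lambda=\bigoplus_i(W\varepsilon_i+WF\varepsilon_i).$$

Define a decreasing filtration by $\Lambda^{2j}=F^j\Lambda$ and $\Lambda^{2j+1}=F^j\Lambda^\vee$. Then $(\Lambda^i)^\vee=\Lambda^{1-i}$ and $\Lambda^{-h}=F^{-m}\Lambda$. The *degree* of a vector $x$ is the largest $i$ with $x\in\Lambda^i$. Both $F$ and $V$ raise degrees by 2. Giving a scalar $c$ the degree $4v_p(c)$, we have
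$$\deg(x,y)\ge\deg x+\deg y-4.\tag{1}$$

Put $\Omega_i=\Lambda^i/\Lambda^{i+1}$. The pairing $\langle x,y\rangle=p(x,y)\bmod p$ between $\Omega_i$ and $\Omega_{-i}$ is perfect. For $M\in X(k)$, let $L_i(M)\subset\Omega_i$ be the image of $M\cap\Lambda^i$. Then
$$FL_i+VL_i\subset L_{i+2},\qquad L_{-i}=L_i^\perp.\tag{2}$$
The second equality holds because the dual of $(M\cap\Lambda^i)+\Lambda^{i+1}$ is $(M\cap\Lambda^{-i})+\Lambda^{1-i}$.

**Definition.** Let $U_\Lambda\subset X$ be the reduced locally closed subscheme on which, for all $i\le0$,
$$\dim L_i(M)=\begin{cases}j+1&\text{if }i=-h+2j\text{ with }j\ge0,\\0&\text{otherwise.}\end{cases}$$
For $h$ odd, $U_\Lambda$ is the *sheet* of $\Lambda$. For $h$ even, $L_0(M)$ is a Lagrangian of $\Omega_0$. The two families of Lagrangians divide $U_\Lambda$ into two open and closed *sheets*. They are exchanged by the element of $J$ acting as $-1$ on one summand $R_1$.

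The space $\Omega_{-h}$ has basis $F^{-m}\varepsilon_i$, $1\le i\le r$. In these coordinates, whenever $a+b+a'+b'=h$,
$$\langle F^aV^bx,F^{a'}V^{b'}x\rangle\ \text{ is a Frobenius power of }\ q_{|a-b-a'+b'|}(x).\tag{3}$$
Isotropy in $\Omega_{-h}$ will refer to the form $\langle x,F^hy\rangle$.

### 2.3. Splittings

Let $H$ be the hyperbolic isocrystal. It has rational generators $e,f$, each generating a totally isotropic sub-isocrystal, with $(e,f)=0$ and $(e,Ff)=(Fe,f)=1$. Let $P$ be the self-dual lattice with basis $e,Fe,f,Ff$.

Suppose $h\ge1$. The module $\bigoplus_{i\le r}\mathbb Z_{p^2}\varepsilon_i$ carries a unimodular form: the hermitian form $(x,Fy)$ if $h$ is odd, and the symmetric form $p(x,y)$ if $h$ is even. Since $r\geq3$, its reduction is spanned by isotropic vectors. By Hensel's lemma, each nonzero isotropic vector lifts to a member $v$ of a hyperbolic pair $(v,v')$. The orthogonal complement of the pair is a lattice of the same kind and of rank $r-2$.

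Putting $f=F^{-m}v$ and $e=F^{h+1-m}v'$, we get a *splitting*
$$N=H\perp N_1,\qquad\Lambda=\Lambda_H\perp\Lambda_1,\qquad\deg f=-h,\quad\deg e=h+2.\tag{4}$$
Here $\Lambda_1$ is a special vertex with invariants $(n-2,h-2)$. Any nonzero rational isotropic vector of $\Omega_{-h}$ occurs as the class of $f$. There is also a splitting (4) for $N=E^2$, with $h=-1$ and $N_1=0$.

## 3. Reduction from rank $n$ to rank $n-2$

Fix a splitting. Put $N_e=Ke+KFe$, $I=We+WFe$ and $X_1=X(N_1)$. Let
$$X_e=\{M\in X:M\cap N_e=I\}.$$
For $M\in X_e$, let $\pi(M)$ be the image of $M\cap N_e^\perp$ in $N_e^\perp/N_e=N_1$.

**Proposition 3.1.** *The subset $X_e$ is locally closed. With its reduced structure, $\pi:X_e\to X_1$ is a smooth morphism of relative dimension $n-2$.*

*Proof.* Let $\mathbb E$ be the $p$-divisible group of $I$. Let $\mathcal N_e\subset\mathcal N$ be the locus where the quasi-homomorphism $\mathbb E\to G$ is a homomorphism (a closed condition) and a closed immersion (an open condition). Its $k$-points are those of $X_e$. On $\mathcal N_e$ we have a filtration $\mathbb E\subset\mathbb E^\perp\subset G$ with $G/\mathbb E^\perp=\mathbb E^\vee$. The quotient $G_1=\mathbb E^\perp/\mathbb E$ defines a morphism $\mathcal N_e\to\mathcal N_1$ inducing $\pi$.

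By (T1), lifts in $\mathcal N_e$ correspond to Lagrangian lifts $\mathcal L\subset\mathbb D(G)$ containing the Hodge line $\ell$ of the constant group $\mathbb E$. The quadratic module $\ell^\perp/\ell$ contains the isotropic line $\ell'=\mathbb D(\mathbb E)/\ell$, and $\ell'^\perp/\ell'=\mathbb D(G_1)$. The Lagrangian $\mathcal L/\ell$ does not contain $\ell'$ in any fibre. Lagrangians with this property form an affine bundle over the Lagrangian Grassmannian of $\ell'^\perp/\ell'$, of rank $\binom{n-1}2-\binom{n-2}2=n-2$. Therefore
$$\widehat{\mathcal O}_{\mathcal N_e,M}\cong\widehat{\mathcal O}_{\mathcal N_1,\pi(M)}[[t_1,\dots,t_{n-2}]].$$
At a prime of this ring, $G$ is supersingular if and only if $G_1$ is. By (T2),
$$\widehat{\mathcal O}_{X_e,M}\cong\widehat{\mathcal O}_{X_1,\pi(M)}[[t_1,\dots,t_{n-2}]].\qquad∎$$

We need coordinates on the fibres. Let $M\in X_e$ and $M_1=\pi(M)$. By duality, $M$ projects onto $Wf+WFf$ in $N/N_e^\perp$. Choose
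$$x=f+y+\alpha e+\beta Fe\in M,\qquad y\in N_1.$$
Since $(F-V)x\in M$ and $(x,x),(x,Fx)\in W$, we have
$$(F-V)y\in M_1,\qquad(y,y)+2\beta\in W,\qquad(y,Fy)+\alpha+\alpha^\sigma\in W.\tag{5}$$

Let $u_x$ be the unipotent $K$-linear map that fixes $N_e$ pointwise and satisfies
$$f\mapsto x,\qquad Ff\mapsto Fx,\qquad v\mapsto v-(v,y)Fe-(v,Fy)e\quad(v\in N_1).$$
The vector $u_x(v)$ is the unique lift of $v$ to $N_e^\perp$ orthogonal to $x$ and $Fx$. A lift of $v$ that lies in $M$ pairs integrally with $x$ and $Fx$, so it differs from $u_x(v)$ by an element of $I$. Hence
$$M=u_x(P\perp M_1).\tag{6}$$
By (1), $u_x$ preserves the filtration if and only if $x\in\Lambda^{-h}$.

Let $J_e\subset J$ be the subgroup acting trivially on $N_e$ and on $N_e^\perp/N_e$. It consists of the maps $u_x$ with $x$ rational and $(x,x)=(x,Fx)=0$. Every rational $y$ occurs: take $\beta=-(y,y)/2$ and $\alpha=-(y,Fy)/2$.

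**Lemma 3.2.** *Let $Y'=\{M\in X_e:\pi(M)\subset\Lambda_1^{2-h}\}$ and $Y=\{M\in Y':M\subset\Lambda^{-h}\}$. Then $J_eY=Y'$, and $Y$ is open and closed in $Y'$.*

*Proof.* By (6), a point $M\in Y'$ lies in $Y$ if and only if $x\in\Lambda^{-h}$.

Let $M\in Y'$. By (5), $(\tau-1)y\in\Lambda_1^{-h}$. The map $\tau-1$ is surjective on this lattice, so $y$ is congruent to a rational vector modulo $\Lambda_1^{-h}$. After applying an element of $J_e$, we may assume $y\in\Lambda_1^{-h}$.

Now (1) and (5) show that $\beta Fe$ and $(\alpha+\alpha^\sigma)e$ lie in $\Lambda^{-h}$. Since $1+\sigma$ is surjective on each $p^sW$, there is $\alpha_0$ with $\alpha_0+\alpha_0^\sigma=0$ and $(\alpha-\alpha_0)e\in\Lambda^{-h}$. The element $u_{f-\alpha_0e}\in J_e$ moves $M$ into $Y$. So $J_eY=Y'$.

The set $Y$ is closed in $Y'$. If $g\in J_e$ and both $M$ and $gM$ lie in $Y$, then $g=u_{gx}u_x^{-1}$ preserves the filtration, so $gY=Y$. Thus distinct translates of $Y$ are disjoint.

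If the original $M$ lies in $\Lambda^{-s}$, the elements of $J_e$ used above lie in a compact set depending only on $s$. The stabilizer of $Y$ is open, so its translates form a locally finite family. Hence $Y$ is open. ∎

**Proposition 3.3.** *The scheme $U_\Lambda$ is smooth of pure dimension $d$, and the $U_\Lambda$ cover $X$. For $h\ge1$, the set $U_\Lambda\cap X_e$ is open in $U_\Lambda$ and equals $Y\cap\pi^{-1}(U_{\Lambda_1})$.*

*Proof.* We use induction on $h$.

If $h=-1$, then $U_\Lambda=\{\Lambda\}$. The isocrystal $E$ has only one self-dual Dieudonné lattice. For $N=H$, any $M$ satisfies $M\cap N_e=F^jI$ for some $j$. The isometry $(e,f)\mapsto(F^{-j}e,F^jf)$ moves $M$ into $X_e$, and Lemma 3.2 then moves it to $\Lambda$.

If $h=0$, then $N$ is $T$ or $T\perp E$. The plane $\Omega_0$ has no rational isotropic line, and $\dim\Omega_{-1}\le1$. Let $M\in X$. If $L_{-1}\ne0$, then $L_{-1}$ and $L_1$ are the whole spaces, contradicting (2). If $0\ne v\in L_{-2}$, then the isotropic line $L_0$ contains $Vv$ and $Fv=\tau Vv$. It is then rational, again a contradiction. By (2), $L_i=0$ for all $i<0$. So $X=U_\Lambda$ consists of two points.

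Let $h\ge1$ and $M\subset\Lambda^{-h}$. Then $M\supset\Lambda^{h+1}\supset I$. So $M\in X_e$ if and only if $F^{-1}e\notin M$, which by (2) means $\langle L_{-h}(M),F^{-1}e\rangle\ne0$. This is an open condition on $\{M\subset\Lambda^{-h}\}$. As the splitting varies, these open sets cover $U_\Lambda$.

For such an $M\in X_e$, formula (6) gives
$$\dim L_i(M)=\dim L_i(P)+\dim L_i(M_1).$$
For $i\le0$, the term $\dim L_i(P)$ is 1 if $i\in-h+2\mathbb Z_{\ge0}$ and 0 otherwise. Hence $U_\Lambda\cap X_e=Y\cap\pi^{-1}(U_{\Lambda_1})$.

By Proposition 3.1 and Lemma 3.2, this scheme is smooth over $U_{\Lambda_1}$ of relative dimension $n-2$. The map is surjective, as the points $P\perp M_1$ show. Smoothness and the dimension follow by induction, since $(m-1)(n-m-2)+(n-2)=d$.

Finally, any $M\in X$ can be moved into $X_e$ as in the case $N=H$. By induction we may also arrange $\pi(M)\in U_{\Lambda_1}$. Lemma 3.2 then moves $M$ into $U_\Lambda$. ∎

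## 4. Proof of Theorem B

For $h\le0$ the sheets are points, and $\Lambda=M+\tau M$. So assume $h\ge1$. By (2) and (3), $M\mapsto L_{-h}(M)$ maps $U=U_\Lambda$ to $\overline D$. Let $U^\circ$ be the preimage of $D$.

**Lemma 4.1.** *If $x\in D$, then $x,\tau x,\dots,\tau^{h+1}x$ are linearly independent. A point of $\overline D$ lies outside $D$ if and only if it lies in a rational totally isotropic subspace.*

*Proof.* Suppose $j$ is the least index with $q_j(x)\ne0$. By (3), the matrix
$$\big(\langle\tau^ax,\ F^h\tau^{\,b-(j+h)/2}x\rangle\big)_{0\le a,b<j}$$
is triangular with nonzero diagonal. So $x,\dots,\tau^{j-1}x$ are independent, and $j\le r\le h+3$. This proves the first claim. It also shows that all $q_j$ vanish on $\overline D\setminus D$. By (3), they all vanish exactly when the span of the $\tau^ax$ is totally isotropic. ∎

**Lemma 4.2.** *$U^\circ$ is dense in $U$.*

*Proof.* Let $h=1$, so that $n$ is 3 or 4. The line $L_{-1}(M)$ determines $M+\Lambda$ and its dual $M\cap\Lambda$. The quotient of these lattices is a plane with two isotropic lines, which correspond to $\Lambda$ and $M$. So $U\to\overline D$ is injective. By Lemma 4.1, $\dim(U\setminus U^\circ)\le\lfloor n/2\rfloor-1<n-2=d$.

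Let $h\ge2$, and work in $U\cap X_e$. By induction, for general $M_1\in U_{\Lambda_1}$ the line $L_{2-h}(M_1)$ lies in no rational totally isotropic subspace. For $h=2$ this holds for both points $M_1$. As $\pi$ is open, it suffices to prove density in the fibre over such an $M_1$. This fibre has pure dimension $n-2$.

Suppose $M$ lies in the fibre but not in $U^\circ$. The class $\bar x\in\Omega_{-h}$ then lies in a rational totally isotropic subspace, and so does $(\tau-1)\bar x$. The latter has no $f$-component, so its projection $(\tau-1)\bar y$ also lies in such a subspace. But $V(\tau-1)\bar y\in L_{2-h}(M_1)$ by (5). Hence this vector is zero, that is,
$$(F-V)y\in M_1\cap\Lambda_1^{3-h}.$$
The lattice on the right has colength one in $M_1$.

For large $s$, the homomorphism of perfect algebraic groups
$$F-V:\Lambda_1^{-h}/\Lambda_1^s\to\Lambda_1^{2-h}/\Lambda_1^{s+2}$$
has finite kernel. So the possible classes $y\bmod M_1$ form a set of dimension at most
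$$\operatorname{length}(M_1/\Lambda_1^{s+2})-1-\operatorname{length}(M_1/\Lambda_1^s)=n-3.$$
By (5) and (6), each class belongs to only finitely many $M\subset\Lambda^{-h}$. ∎

**Proposition 4.3.** *After perfection, $U^\circ\to D$ is a Zariski locally trivial fibration in affine spaces.*

*Proof.* Let $\bar x$ represent a point of $D$. For $i\le0$, let $L_i(\bar x)$ be the span of the vectors $F^aV^b\bar x$ with $a,b\ge0$ and $2(a+b)=i+h$. For $i>0$, put $L_i(\bar x)=L_{-i}(\bar x)^\perp$. By Lemma 4.1 and (3), these spaces have the dimensions required in the definition of $U$, and $L_0(\bar x)$ is Lagrangian.

*Step 1: one vector determines $M$.* Call a lift $x\in\Lambda^{-h}$ of $\bar x$ *admissible* if $(x,F^jx)\in W$ for all $j\ge0$. Equivalently, the form is integral on $C=W[F,V]x$. For admissible $x$ put
$$M(x)=C+(C^\vee\cap\Lambda^1).$$
This lattice is stable under $F$ and $V$. Its dual is
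$$C^\vee\cap(C+\Lambda^0)=C+(C^\vee\cap\Lambda^0).$$
The image of $C^\vee\cap\Lambda^0$ in $\Omega_0$ is orthogonal to the Lagrangian $L_0(\bar x)$. It is therefore contained in $L_0(\bar x)$, hence in the image of $C\cap\Lambda^0$. So $M(x)$ is self-dual.

Every element of $C$ is a convergent sum $\sum[c_{ab}]F^aV^bx$ with Teichmüller coefficients. Since $M(x)+\Lambda^1=C+\Lambda^1$, Lemma 4.1 gives $L_i(M(x))=L_i(\bar x)$ for $i\le0$. By (2) this holds for all $i$. Thus $M(x)\in U^\circ$.

Conversely, let $M\in U^\circ$ and let $x\in M$ lift $\bar x$. Then $x$ is admissible. Comparing graded pieces gives $M+\Lambda^1=C+\Lambda^1$. Hence $M\cap\Lambda^1=(M+\Lambda^0)^\vee=C^\vee\cap\Lambda^1$, and $M=M(x)$.

*Step 2: a normal form.* Locally on the perfection of $D$, choose a representative $\bar x$ and complements $\Xi_i$ to $L_i(\bar x)$ in $\Omega_i$. Fix lifts to $\Lambda^i$ of a basis of each $\Omega_i$, and write $[\xi]$ for the lift of $\xi$ with Teichmüller coordinates. By successive correction, and because $\Lambda^{h+1}\subset M$, each $M$ above $\bar x$ contains a unique vector
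$$x=[\bar x]+\sum_{-h<i\le h}[\xi_i],\qquad\xi_i\in\Xi_i.\tag{7}$$
By (T3), these constructions work in perfect families. So $U^\circ$ is locally the space of admissible vectors (7).

*Step 3: the equations.* Admissibility is equivalent to
$$(x,F^{c-s}V^sx)\in W\qquad(0\le2s\le c\le h),$$
since the same conditions for $c>h$ are automatic. Impose them in order of decreasing $c$. The condition for $(c+2,s+1)$ says that $p(x,F^{c-s}V^sx)\in W$. The condition for $(c,s)$ says that this element vanishes modulo $p$. For $c=h$ these are the equations of $\overline D$.

Let $c<h$ and $i=h-2c$. Put
$$\lambda_a(\xi)=\langle\xi,F^aV^{c-a}\bar x\rangle\qquad(0\le a\le c).$$
These forms vanish on $L_i(\bar x)$, by its definition or by (3). By Lemma 4.1 they are independent on $\Xi_i$. By (1), the condition for $(c,s)$ reads
$$\lambda_{c-s}(\xi_i)+\lambda_s(\xi_i)^{p^{c-2s}}=\text{a regular function of }\bar x\text{ and the }\xi_{i'}\text{ with }i'<i.\tag{8}$$
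When $2s=c$, the left side is $2\lambda_s(\xi_i)$.

Complete the $\lambda_a$ locally to coordinates on $\Xi_i$. The equations (8) determine the coordinates $\lambda_a$ with $a\ge c/2$ and leave all other coordinates free. ∎

**Irreducibility.** Suppose $h$ is odd. Then $\overline D\subset\mathbb P^{n-1}$ is cut out by $m$ equations, so its components have dimension at least $n-1-m\ge m$. The Jacobian has rank $m$ unless $x,\dots,\tau^{m-1}x$ are dependent. That happens only on a finite union of rational linear spaces of projective dimension at most $m-2$. So $\overline D$ is a complete intersection that is regular in codimension one. It is therefore normal and connected, hence irreducible.

Suppose $h=2m$. For $x\in D$, put $\Phi_i=\langle x,\dots,\tau^{i-1}x\rangle$ for $1\le i\le m+1$. By Lemma 4.1, this identifies the points of $D$ with the complete isotropic flags satisfying $\Phi_i+\tau\Phi_i=\Phi_{i+1}$ for $i\le m$. Fix the family of the Lagrangian $\Phi_{m+1}$. These flags then form the Deligne–Lusztig variety of an $(m+1)$-cycle for the non-split group $SO_{2m+2}$ over $\mathbb F_{p^2}$. This cycle is a product of one simple reflection from each Frobenius orbit, so the variety is irreducible [BR, Thm. 2]. Since $L_0=V^m\Phi_{m+1}$, the two choices correspond to the two sheets.

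In both cases Lemma 4.2 and Proposition 4.3 show that each sheet is irreducible. With Proposition 3.3, this proves (1) and (3).

**The components.** The sheets form a locally finite family, because a given bound on $M\in U_\Lambda$ bounds $\Lambda$. They cover $X$ and have the same dimension, so their closures are the components. It remains to recover $\Lambda$ from a component.

**Lemma 4.4.** *For general $M$ in a sheet, the image of $M$ in $\Lambda^{-h}/\Lambda^{2-h}$ is a line contained in no rational hyperplane. Hence $\sum_i\tau^iM=F^{-m}\Lambda$.*

*Proof.* There are only finitely many rational hyperplanes. If $r=h+2$, then $\bar x$ lies in no rational hyperplane of $\Omega_{-h}$, by Lemma 4.1. Otherwise $h$ is odd. Then $\overline D$ is irreducible and contains all rational isotropic points, which span, so the same holds for general $\bar x$.

The coordinate $\xi_{1-h}$ in (7) is free, which gives the first claim. The $F$-stable rational lattice $\sum\tau^iM$ therefore surjects onto $\Lambda^{-h}/F\Lambda^{-h}$. So it equals $\Lambda^{-h}=F^{-m}\Lambda$. ∎

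This completes the proof of Theorem B.

## 5. The smooth cases

For $h\le0$ the components are points. Three cases with $n\le4$ remain.

Let $Q\in X(k)$. Suppose $x\notin Q$ satisfies
$$Fx,Vx\in Q,\qquad(x,x)=0,\qquad(x,Fx)\in W.$$
Then $px$ is primitive and isotropic in $Q$. The neighbour
$$Q[x]=Wx+\{v\in Q:(v,x)\in W\}$$
is self-dual, and depends only on the line spanned by $x$ in $p^{-1}Q/Q$. It contains $Fx$, $Vx$, $FQ$ and $VQ$, so it lies in $X(k)$.

**The cases $h=1$.** Take $Q=\Lambda$ and $x=\sum x_iF^{-1}\varepsilon_i$. The only condition is $\sum x_i^{p+1}\equiv0\pmod p$. This gives an injection from the points of the Fermat hypersurface in $\mathbb P^{n-1}$ into $U_\Lambda$.

**The non-split case $n=4$.** Write $\Lambda=\mathsf V\perp F\mathsf V$ with $\mathsf V=\bigoplus W\varepsilon_i$. Put $[a,b]=a_1b_2-a_2b_1$. We may identify $\mathsf V$ with $W^2\otimes W^2$, with basis $v_{ij}$, so that
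$$p(a\otimes b,a'\otimes b')=[a,a'][b,b'],\qquad\tau(a\otimes b)=b^{\sigma^2}\otimes a^{\sigma^2}.$$
Indeed, this $\tau$ exchanges the two families of Lagrangians. So its fixed vectors form the non-split unimodular quadratic lattice of rank 4 over $\mathbb Z_{p^2}$.

Given a point of $\Sigma$, lift its coordinates $a,b,w$ to $W$ and choose $a'$ with $[a^\sigma,a']=1$. Put
$$Q=F\Lambda+a^\sigma\otimes W^2,\qquad x=x'+x'',$$
where
$$x'=w\sum_{i,j}a_i^{\sigma^2}a_j\,V^{-1}v_{ij},\qquad x''=a'\otimes b.$$
The lattice $Q$ and the line of $x$ in $p^{-1}Q/Q$ depend only on the point of $\Sigma$. We have $(x,x)=0$ and
$$Vx'=w^{\sigma^{-1}}a^\sigma\otimes a^{\sigma^{-1}},\qquad Fx'=w^\sigma a^\sigma\otimes a^{\sigma^3}.$$
Thus $Fx,Vx\in Q$. Moreover,
$$p(x,Fx)=p(Vx',x'')^\sigma+p(Fx',x'')=w[a,b^\sigma]+w^\sigma[a^{\sigma^3},b],$$
which vanishes modulo $p$ by the equation of $\Sigma$. So $M=Q[x]\in X(k)$.

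If $w\ne0$ in $k$, then $M\in U_\Lambda$, with
$$L_{-2}(M)=k\sum_{i,j} a_i^{p^2}a_jV^{-1}v_{ij},\qquad L_0(M)=a^p\otimes k^2.\tag{9}$$
So $M$ determines $a$, hence $Q$, hence the line of $x$. If $w=0$, then $M\subset\Lambda$ and $L_0(M)=k^2\otimes b$. This determines $b$, and the equation determines $a$. The map $\Sigma(k)\to X(k)$ is therefore injective.

In the chart $a=(1,z)$, the equation of $\Sigma$ is
$$b_2^p-zb_1^p+w^{p-1}(b_2-z^{p^3}b_1)=0.\tag{10}$$
Its $b_2$-derivative is nonzero if $w\ne0$. If $w=0$, then $b_1\neq0$, and its $z$-derivative $-b_1^p$ is nonzero. The other chart is symmetric. So $\Sigma$ is smooth.

**Scheme structure.** Let $\Sigma_0$ denote the Fermat hypersurface or $\Sigma$. Near a given point, choose étale coordinates $t_i$ vanishing there. Let $\mathcal O$ be the $p$-adic lift of this neighbourhood, with $\sigma t_i=t_i^p$.

The formulas above define $Q$ and $x$ over $\mathcal O$. Completing $px$ to a hyperbolic pair in $Q$ shows that $\mathcal M=Q[x]$ is a projective self-dual lattice, compatible with base change.

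Apply $V\otimes1$ to $\mathcal M$. This twists the $W$-algebra structure of $\mathcal O$ by $\sigma$. The twist does not change the isomorphism class of $\Sigma_0$, which is defined over $\mathbb F_p$. We obtain a lattice $\mathcal L$ whose values at Teichmüller points are the lattices $VM$.

Let $\mathcal P$ be the span of $p^{-1}(F\otimes\sigma)\mathcal L$. Its values are the lattices $M$. Since $\mathcal O/p$ is reduced, the window conditions for $(\mathcal P,\mathcal L,F\otimes\sigma)$ can be checked at these points, where they hold. By (T4) we obtain a $p$-divisible group with a quasi-isogeny from $\mathbb X$, and hence a morphism to $X$. These local morphisms agree on points, so they glue to an injective morphism $\Sigma_0\to X$.

We show that this morphism is unramified. A tangent vector at the chosen point lifts to a Frobenius-compatible map $\mathcal O\to W[\epsilon]$, with $\epsilon^2=0$ and $\sigma\epsilon=0$. If its image in $TX$ is zero, then (T4) shows that $\mathcal L$, and hence $\mathcal M$, is constant over $W[\epsilon]$. The lattice $Q$ is constant over $W[\epsilon]$ in any case, because $a^\sigma$ is. So the line $(\mathcal M+Q)/Q$ spanned by $x$ is constant.

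For the Fermat hypersurface, this says that the tangent vector is zero. For $\Sigma$, it says that $(w:wz:b_1:b_2)$ is constant to first order. If $w\ne0$, the tangent vector is zero. If $w=0$, normalize $b_1=1$. Then $dw=db_2=0$, and (10) gives $dz=0$.

A proper, injective, unramified morphism of $k$-varieties is a closed immersion. Its image has pure dimension $d$, and a dense subset of it lies in one sheet. So the image is a component. This proves the table in Theorem A.

*Remark.* The curve $w=0$ in $\Sigma$ is a projective line. Its complement has fibres consisting of $p$ disjoint affine lines over $\mathbb P^1(\mathbb F_{p^4})$. Elsewhere it is an $\mathbb A^1$-bundle after perfection. So $\Sigma$ has Euler characteristic $p^5-p^4+p+3$, whereas the Fermat surface has $p^3-p^2+p+3$.

## 6. Singularities for $n\ge5$

By Theorem B(2), it suffices to treat one component in each case.

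### 6.1. From $n-2$ to $n$

Let $Z_1$ be the closure of a sheet of $\Lambda_1$. By Proposition 3.1 and Lemma 3.2, the map
$$Y\cap\pi^{-1}(Z_1)\to Z_1$$
is smooth and surjective. It is open, so the preimage of the sheet is dense in its source.

The schemes $U_\Lambda$ and $U_{\Lambda_1}$ have the same number of sheets. By Proposition 3.3, that preimage is therefore the intersection of $X_e$ with one sheet of $\Lambda$. Let $Z$ be the closure of this sheet. The source above is closed in $X_e$, so it equals the open subset $Z\cap X_e$ of $Z$.

Thus $Z$ is singular if $Z_1$ is. It remains to treat $n=5$ and $n=6$, that is,
$$(n,h)=(5,2),\ (5,3),\ (6,3),\ (6,4).$$

We use the following consequence of Lemma 3.2 and Proposition 3.3.

> $(*)$ Let $M_1\in U_{\Lambda_1}$. A connected subset of $\pi^{-1}(M_1)$ containing $P\perp M_1$ lies in the sheet of $\Lambda$ through that point.

### 6.2. The cases $h=3,4$

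Split twice, so that $N=H\perp H'\perp N_0$. Let $P'\subset H'$ be the analogue of $P$, and choose $M_0\in U_{\Lambda_0}$. Let $Z$ be the closure of the sheet of $\Lambda$ through $P\perp P'\perp M_0$.

Let $\iota\in J$ act as $-1$ on $H'$ and as $1$ on $N''=H\perp N_0$. It preserves $\Lambda$ and fixes the chosen point, so it preserves $Z$. Its fixed points in $X$ are those of $X(H')\times X(N'')$, and $X(H')$ is discrete.

Let $\Lambda''\subset N''$ be the special vertex that restricts to $\Lambda_0$ and for which $\deg e=h$ and $\deg f=2-h$. Let $Z''$ be the closure of its sheet through $P\perp M_0$. The part of that sheet lying in $X(N'')_e$ is irreducible, dense in $Z''$, and maps to $M_0$. By $(*)$,
$$P'\perp Z''\subset Z.$$

Choose $\alpha\in\mathbb Z_{p^2}^\times$ with $\alpha^\sigma=-\alpha$, and put $g=u_{f+p^{-2}\alpha e}\in J_e$. For the filtration of $\Lambda$, the map $g-1$ raises degrees by at least $2h-6\geq0$. When $h=4$ it therefore vanishes on $\Omega_0$. So $gZ=Z$ in both cases.

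For the filtration of $\Lambda''$, we have $\deg(gf-f)-\deg f=2h-10<0$. Thus $g\Lambda''\ne\Lambda''$, and $gZ''\ne Z''$ by Theorem B(2).

Let $P^-$ be the Dieudonné lattice generated by $F^{1-h}e$ and $F^{h-1}f$. These generators have $\Lambda''$-degrees $2-h$ and $h$. Hence $P^-\perp M_0'\in U_{\Lambda''}$ for every $M_0'\in U_{\Lambda_0}$. When $h=4$, the two choices of $M_0'$ give opposite sheets. In either case, one such point lies on $Z''$. It is fixed by $g$, because
$$g(F^{h-1}f)=F^{h-1}f\pm\alpha F^{h-5}e\qquad\text{and}\qquad h-5\ge1-h.$$

So $P'\perp Z''$ and $P'\perp gZ''$ are distinct irreducible components of $Z^\iota$, and they meet. In odd characteristic, the fixed scheme of an involution of a smooth variety is smooth [Ed, Prop. 3.4]. Therefore $Z$ is singular.

### 6.3. The split case $n=5$

Here $N=H\perp T\perp E$, $h=2$ and $d=3$. We find four independent tangent vectors at one point.

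Let $\varepsilon$ generate $E$, and let $M_E$ be the self-dual Dieudonné lattice of $E$. Choose isotropic vectors $t_1,t_2\in\Lambda_T$ with $p(t_1,t_2)=1$, and put $M_T=\Lambda_T^\vee+Wt_1$. Let $Z$ be the closure of the sheet through $P\perp M_T\perp M_E$. At that point, $L_0$ is spanned by $Ff$ and $t_1$.

Put $e_0=p^{-1}e$ and $f_0=pf$. The vectors $e_0,\varepsilon,f_0$ have degrees $0,1,2$. They generate a self-dual Dieudonné lattice $S\subset H\perp E$. Put $M_*=M_T\perp S$.

*A Fermat curve.* Take the special vertex of $H\perp E$ for which $\deg e=3$ and $\deg f=-1$. Its sheet $Z''$ is a Fermat curve containing $P\perp M_E$ and $S$. By $(*)$, $M_T\perp Z''\subset Z$. So $M_*\in Z$, and $T_{M_*}Z$ contains a nonzero element of $\bigwedge^2(S/VS)$.

*Three more curves.* The rational lattice
$$\Lambda'=\Lambda_T+S+WF^{-1}e_0$$
satisfies $F\Lambda'\subset\Lambda'^\vee\subset\Lambda'$. The quadratic space $\Lambda'/\Lambda'^\vee$ has basis $F^{-1}e_0,f_0,t_1,t_2$. Each of its Lagrangians defines a point of $X$, and $M_*$ corresponds to the span of $f_0$ and $t_1$.

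Let $C\subset X$ be the reduced curve given by the family of Lagrangians containing $M_*$. Its other points correspond to the spans of
$$F^{-1}e_0+ct_1,\qquad t_2-cf_0\qquad(c\in k).$$
These lattices lie in $\Lambda+WF^{-1}e_0$. They have $L_{-2}=kF^{-1}e_0$ and $L_{-1}=0$, and $L_0$ is spanned by $e_0$ and $t_2$. So they lie in $U_\Lambda$. This $L_0$ is transverse to the span of $Ff$ and $t_1$, and transverse Lagrangians in a four-dimensional space belong to the same family. Therefore $C\subset Z$.

Every point of $C$ contains $\Lambda'^\vee$. By (T1), a tangent vector to $C$ at $M_*$ is an alternating form on $VM_*/pM_*$ whose radical contains the image of $V\Lambda'^\vee$. The annihilator of that image in $M_*/VM_*$ is the plane $V\Lambda'/VM_*$. Since $C$ is a curve, it follows that
$$T_{M_*}C=\textstyle\bigwedge^2(V\Lambda'/VM_*)=k\,(Vt_2\wedge e_0).$$

For $c\in\{0,1,-1\}$, let $g_c\in J$ act trivially on $T$ and by
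$$e_0\mapsto e_0+c\varepsilon-\tfrac12c^2f_0,\qquad\varepsilon\mapsto\varepsilon-cf_0,\qquad f_0\mapsto f_0.$$
It fixes $M_*$, preserves the filtration, and acts trivially on each $\Omega_i$. So it preserves $Z$. The three vectors $g_ce_0$ form a basis of $S/VS$. Thus $T_{M_*}Z$ contains the three-dimensional space $Vt_2\wedge(S/VS)$.

Together with the tangent line of the Fermat curve, this gives $\dim T_{M_*}Z\ge4>3$. Theorem A is proved. ∎

## 7. Proof of Theorem C

The hypothesis says $h\ge2$. Let $g$ have finite order and fix $Z$ pointwise. By Theorem B(2), it preserves $\Lambda$.

**Step 1: $g=\pm1$ on $\Lambda^{-h}/\Lambda^{2-h}$.** Each $M$ in the sheet gives an eigenline in this space. The eigenvalue $\zeta$ is constant, since the sheet is irreducible. It lies in $\mathbb F_{p^2}$, since the rational line of $f$ occurs. So its eigenspace is rational, and by Lemma 4.4 it is the whole space.

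If $h$ is even, $g$ is an orthogonal scalar on $\Omega_0$, so $\zeta=\pm1$.

If $h$ is odd, then $\zeta^{p+1}=1$. The coordinate $\lambda_0(\xi_{2-h})$ in (8) is free. Choose admissible vectors $x,x'$ in normal form, with the same $\bar x$, whose difference has class $\xi\in\Omega_{2-h}\setminus L_{2-h}(\bar x)$. Both $(g-[\zeta])x$ and $(g-[\zeta])x'$ have class in $L_{2-h}(\bar x)$. Since $g$ acts on $\Omega_{2-h}$ by $\zeta^p$, subtraction gives $(\zeta^p-\zeta)\xi\in L_{2-h}(\bar x)$. So $\zeta^p=\zeta$, and $\zeta=\pm1$.

Replace $g$ by $-g$ if necessary, and put $\gamma=g-1$. By $F$-equivariance and duality, $\gamma$ raises all degrees by at least 2.

**Step 2: $\gamma$ raises degrees by at least 3.** The induced map $\bar\gamma:\Omega_{-h}\to\Omega_{2-h}$ sends $L_{-h}(M)$ into $L_{2-h}(M)$ for every $M$ in the sheet. We show that $\bar\gamma=0$.

Let $h=2$. We may assume that the sheet contains the points (9), with $M_E$ added when $n=5$. The condition on $\bar\gamma$ gives linear relations among the eight monomials $a_i^{p^2}a_l^pa_j$. Their coefficients are, up to sign, the matrix entries of $\bar\gamma$. The monomials are distinct, so $\bar\gamma=0$.

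Let $h\ge3$. Take $M=P\perp M_1$ with $M_1$ varying in a sheet. The line $L_{2-h}(M_1)$ is not constant, so $\bar\gamma\bar f\in kF\bar f$. Varying the splitting, we see that this holds for every rational isotropic vector.

The Witt index is at least 2, so such a vector $v$ extends to a rational basis $v,v'$ of a totally isotropic plane. Write $\bar\gamma v=\lambda Fv$ and $\bar\gamma v'=\mu Fv'$. The condition for $v+cv'$ gives $c\mu=c^p\lambda$ for all $c\in\mathbb F_{p^2}$. Hence $\lambda=\mu=0$. Rational isotropic vectors span, so $\bar\gamma=0$.

By $F$-equivariance this handles all degrees congruent to $h$ modulo 2. The other graded pieces vanish unless $h$ is even and $n=h+3$. In that case $\Omega_{-1}$ and $\Omega_1$ are dual lines. For $v\in\Lambda^{-1}$, the identity $(gv,gv)=(v,v)$ gives $2\langle\gamma v,v\rangle=0$. So the induced map $\Omega_{-1}\to\Omega_1$ also vanishes.

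**Step 3: $g=1$.** If not, replace $g$ by a power of prime order $\ell$. Then $\gamma=g-1$ still raises degrees by at least 3, and
$$0=\gamma\Big(\ell+\tbinom\ell2\gamma+\dots+\gamma^{\ell-1}\Big).$$
Since $3(p-1)>4=\deg p$, the second factor has the form $\ell(1+\eta)$ with $\eta$ strictly raising degrees. It is invertible, so $\gamma=0$, a contradiction. ∎

## 8. Proof of Corollary D

Let $A$ be a supersingular point of $\mathscr S$. First we identify its isocrystal. The algebra $\operatorname{End}_B^0(A)$, with its Rosati involution, agrees at every prime $\ell\ne p$ with the algebra with involution that defines the group of $\mathscr S$. So their discriminants in $\mathbb Q^\times/\mathbb Q^{\times2}$ are equal, and in particular they agree at $p$. At $p$, discriminants multiply in orthogonal sums, and each of $E$ and $T$ contributes the class of a non-square unit (compare [Bü, Thm. 2.1]). Thus $N$ is split exactly when the group is split at $p$.

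The uniformization map $\Theta:X\to\mathscr S^{ss}$ attached to $A$ [RZ, Ch. 6] is étale, by Serre–Tate theory and (T2). Its fibres are the orbits of the group $\Gamma$ of $B$-linear self-quasi-isogenies of $A$ preserving the polarization and the level structure. This group is discrete in $J$. Every component of $\mathscr S^{ss}$ is $\Theta(Z)$ for suitable $A$ and $Z$.

If $\Theta(Z)$ is smooth, then so is $\Theta^{-1}\Theta(Z)$, and so is its irreducible component $Z$. By Theorem A this forces $n\le4$.

Since $Z$ is a bounded set of lattices, only finitely many $\gamma\in\Gamma$ satisfy $\gamma Z\cap Z\ne\emptyset$. Choose one $Z$ above each of the finitely many components of $\mathscr S^{ss}$. Pass to a normal open subgroup of $K^p$ that excludes all the nontrivial such elements. Then $\Theta|_Z$ is proper, unramified and injective, so it is a closed immersion. All components at the new level are translates of these under the covering group.

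Finally, fix a $K^p$-stable lattice away from $p$, so that the points of $\mathscr S$ are actual abelian varieties. Define $\Gamma'$ like $\Gamma$, using the stabilizer of this lattice in place of $K^p$. The automorphisms of points of $Z$ have finite order and lie in the finite set $\{\gamma\in\Gamma':\gamma Z\cap Z\ne\emptyset\}$. By Theorem C, each of them other than $\pm1$ fixes only a proper closed subset of $Z$. ∎
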